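\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\St}{\mathrm{Stab}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Unramified $2$-group extensions of quadratic fields]{The distribution of unramified $2$-group extensions of quadratic fields}
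\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberts and Klys showed that the number of unramified $H_8$-extensions of a quadratic field, divided by $3^{\omega(d)}$, has the moments of a point mass. They conjectured that such a normalization gives finite moments and a limiting distribution for every $2$-group. We compute every moment for every $2$-group. We give necessary and sufficient conditions on the group for all the moments to be finite, and for the normalized count to concentrate at its mean. The conjecture is false: for a group of order $32$, no normalization $a^{\omega(d)}$ gives a nonzero limit. We also find a group for which the limit is a Poisson law.
\end{abstract}

\maketitle

\section{Introduction}

The non-abelian Cohen--Lenstra problem asks how many unramified extensions with a given Galois group a quadratic field has. For $2$-groups genus theory makes this number grow with the number $\omega(d)$ of primes dividing the discriminant, so it has to be normalized.

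Let $\cD_X^\pm$ denote the fundamental discriminants with $0<\pm d<X$. We write $\E_X^\pm$ for the average over this set and $\E^\pm$ for its limit as $X\to\infty$. Let $\Gamma$ be a finite $2$-group and $G$ a subgroup of index $2$. Let $C$ be the set of involutions of $\Gamma$ outside $G$, and let $c=c(\Gamma)$ be the number of conjugacy classes in $C$. The pair $(\Gamma,G)$ is \emph{admissible} if $C$ generates $\Gamma$.

For $K=\Q(\sqrt d)$, let $\Sur_\Gamma(d)$ be the set of surjections $\rho:G_\Q\to\Gamma$ with $\rho^{-1}(G)=G_K$ whose restriction to $G_K$ is unramified at all places, finite and infinite. The number of everywhere unramified $(\Gamma,G)$-extensions of $K$ is
\[
f(d)=|\Sur_\Gamma(d)|/|\Aut(\Gamma,G)|,
\]
where $\Aut(\Gamma,G)$ is the group of automorphisms of $\Gamma$ preserving $G$.

Wood \cite{Wood} conjectured that $\E^\pm(f)=\infty$ when $c>1$. Alberts \cite{Alb} proved this for the quaternion group $G=H_8$, where $c=3$. The normalized moments were then found in \cite{AK}.

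\begin{thm}[Alberts--Klys]\label{thm:AK}
For $(\Gamma,G)=(H_8\rtimes C_2,H_8)$ and all $k\ge1$,
\[
\E^-\big((f/3^\omega)^k\big)=32^{-k},\qquad \E^+\big((f/3^\omega)^k\big)=192^{-k}.
\]
\end{thm}

Klys \cite{Klys} found the moments and distribution of $f/c^\omega$ when $\Gamma$ is a central extension of $\F_2^n$ by $\F_2$. For abelian $G$ the question concerns class groups, whose $2$-parts were treated by Fouvry and Kl\"uners \cite{FK} and Smith \cite{Smith}. Alberts and Klys conjectured that for every admissible pair some $a^{\omega}f$ has finite moments which determine a distribution. This has content only if the moments are nonzero, and the precise form is in \cite{Klys}.

\begin{conjecture}[Alberts--Klys, Klys]\label{conj}
For every admissible pair and every $k\geq1$ we have $0<\E^\pm((f/c^\omega)^k)<\infty$, and these moments determine a distribution.
\end{conjecture}

Our answer involves two invariants. Let
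\[
\Omega=\Omega(\Gamma)=\{(x,y)\in C\times G: xy=yx\},
\]
so that $|\Omega|=c|G|$. Throughout, $N$ is a normal subgroup of $\Gamma$ contained in $G$. For $(x,y)\in\Omega$ put
\[
h_N(x,y)=\frac{|\Omega\cap(xN\times yN)|}{|N|}.
\]
This is the number of $N$-conjugacy classes of involutions in $xN$ which are fixed by $y$. In particular $h_G=c$.

Let $\cB\le H^2(\Gamma,\F_2)$ consist of the central extensions in which elements of $C$ lift to involutions and pairs in $\Omega$ lift to commuting pairs. Put
\[
\kappa^+(\Gamma)=\frac{2|\cB|}{|\Gamma^{\ab}|},\qquad \kappa^-(\Gamma)=|C|\,\kappa^+(\Gamma),\qquad \mu^\pm=\frac{\kappa^\pm(\Gamma)}{|\Aut(\Gamma,G)|}.
\]
We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $(\Gamma,G)$ be any admissible pair of $2$-groups, and fix a sign. Then $\E^\pm(f/c^\omega)=\mu^\pm$, and every higher moment of $f/c^\omega$ exists in $(0,\infty]$.
\begin{enumerate}
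\item[(a)] All the moments are finite if and only if $\max_\Omega h_N\le c$ for every $N$.
\item[(b)] The function $f/c^\omega$ converges in distribution to the point mass at $\mu^\pm$ if and only if the geometric mean of $h_N$ over $\Omega$ is less than $c$ for every $N\ne G$. If one of these geometric means exceeds $c$, it converges to the point mass at $0$.
\item[(c)] We have $\E^\pm((f/c^\omega)^k)=(\mu^\pm)^k$ for all $k$ if and only if, for every $N\neq G$, the function $h_N$ is at most $c$ and is not identically $c$.
\end{enumerate}
\end{thm}

Part (c) lists exactly the groups for which the analogue of Theorem \ref{thm:AK} holds. It recovers that theorem, and extends it to groups of any nilpotency class.

\begin{cor}\label{cor:quat}
Let $G$ be generalized quaternion of order $2^n\ge16$, and let $\Gamma$ be the central product $G\circ C_4$. Then for all $k\geq 1$,
\[
\E^-\big((f/3^\omega)^k\big)=\Big(\frac{2^{n-1}+2}{4^n}\Big)^k,\qquad \E^+\big((f/3^\omega)^k\big)=4^{-nk}.
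\]
\end{cor}

The condition in (a) can fail, so Conjecture \ref{conj} is false. Changing the normalization does not repair it.

\begin{thm}\label{thm:counter}
Let $\Gamma=C_2^2\wr C_2$, and let $G$ be the preimage of $C_4$ under the map $\Gamma\to C_2\wr C_2=D_4$ induced by a surjection $C_2^2\to C_2$. Then $c=5$ and $\E^\pm((f/5^\omega)^2)=\infty$. For $0<a<1/4$ the function $a^\omega f$ tends to $0$ in distribution. For $a\ge1/4$ a positive proportion of its mass escapes to infinity.
\end{thm}

The limits found in \cite{AK,Klys} are point masses or come from the Cohen--Lenstra measure. A third kind also occurs.

\begin{thm}\label{thm:poisson}
There is an admissible pair with $|\Gamma|=2^{10}$ and $c=8$ for which $f/8^\omega$, over imaginary fields, converges with all its moments to a positive multiple of a Poisson variable with positive mean.
\end{thm}

The moments themselves are given by a finite formula. Let $\cH_k$ be the set of subgroups $H\le\Gamma^k$ which are generated by $H\cap C^k$ and surject onto each factor. Each $(H,H\cap G^k)$ is admissible. Put $c_k=\max_{H\in\cH_k}c(H)$.

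\begin{thm}\label{thm:moments}
For every admissible pair, every integer $k\ge1$ and every $a>0$,
\[
\sum_{d\in\cD_X^\pm}\big(a^{\omega(d)}f(d)\big)^k\sim\frac1{|\Aut(\Gamma,G)|^k}\Big(\sum_{H\in\cH_k,\ c(H)=c_k}\kappa^\pm(H)\Big)\sum_{d\in\cD_X^\pm}(a^kc_k)^{\omega(d)}.
\]
\end{thm}

All of these results come from one weighted average, and most of the paper is devoted to it. For $\rho\in\Sur_\Gamma(d)$ and $p\mid d$, let $\xi_p(\rho)=(x,y)\in\Omega$ consist of the images of a generator of inertia at $p$ and of the Frobenius over $K$. It is defined up to conjugation.

\begin{thm}\label{thm:weighted}
Let $w:\Omega\to[0,\infty)$ be conjugation invariant, and put $\bar w=|G|^{-1}\sum_\Omega w$. If $w>0$ then, locally uniformly in $w$,
\begin{equation}\label{eq:weighted}
\sum_{d\in\cD_X^\pm}\ \sum_{\rho\in\Sur_\Gamma(d)}\ \prod_{p\mid d}w(\xi_p(\rho))\sim\kappa^\pm(\Gamma)\sum_{d\in\cD_X^\pm}\bar w^{\,\omega(d)}.
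\end{equation}
If we assume only that $C_w=\{x:w(x,\cdot)\not\equiv0\}$ generates $\Gamma$, the left side is $O$ of the right side.
\end{thm}

Beyond nilpotency class two $f$ is not a sum of Jacobi symbols, so the method of \cite{AK,Klys} is not available. We refine Koch's presentation \cite{Koch} of Galois groups with restricted ramification so that it comes from a pro-$2$ braid, and prove that this braid equidistributes.

Random braids were proposed as a model for such Galois groups by Boston and Ellenberg \cite{BE}. Differencing over cubes of primes to isolate a Frobenius element is Smith's idea \cite{Smith}. Proposition \ref{prop:free} is modelled on the partial conjugations of Habegger and Lin \cite{HL}, and Section \ref{sec:orbits} on the Conway--Parker theorem and the lifting invariant \cite{FV,WoodLift}. The appendix follows Lemke Oliver and Smith \cite{LOS}. Groups like $\cB$ appear in the conjectures of Wood \cite{Wood} and of Loughran and Santens \cite{LS}.

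\section{Counting extensions}\label{sec:count}

Subgroups of profinite groups are always closed. We write ${}^uv=uvu^{-1}$ and $[u,v]=uvu^{-1}v^{-1}$. The Frattini subgroup is $\Phi$, and $\gamma_i$ is the lower central series.

\subsection{Braids}
Let $F$ be the free pro-$2$ group on $z_1,z_2,z_3$ and the \emph{strands} $x_1,\dots,x_r$. Put
\[
W_0=z_1^2z_2^3z_3z_2z_3^{-1},\qquad W=W_0x_1\cdots x_r.
\]
Let $\chi:F\to\Z_2^\times$ send $z_1,z_2,z_3$ to $-1,1,-3$ and the strands to $1$. Then $F$ acts on the set $\ker\chi$ by $y\star u={}^yu^{1/\chi(y)}$.

A \emph{frame} is an endomorphism $\sigma$ of $F$ with $\chi\sigma=\chi$ and $\sigma(x_i)=y_i(\sigma)\star x_i$ for some $y_i(\sigma)\in F$. As $\langle x_i\rangle$ is its own normalizer, $y_i(\sigma)$ is unique up to right multiplication by $\langle x_i\rangle$. We have
\begin{equation}\label{eq:cocycle}
y_i(\sigma\tau)=\sigma(y_i(\tau))\,y_i(\sigma).
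\end{equation}
A frame fixing $W$ modulo $\Phi(F)^2[\Phi(F),F]$ is invertible. Indeed, a quadratic character vanishing on its image kills the strands and lies in the radical of the cup product form defined by $W_0\equiv z_1^2[z_2,z_3]$, which is nondegenerate. So the frames fixing $W$ form a compact group $\cA$, our braid group.

Let $R\le\ker\chi$ be normal in $F$, and let $R^*$ be generated by the $(y\star u)u^{-1}$ with $y\in F$, $u\in R$. Thus $R/R^*$ is the largest abelian quotient of $R$ on which $F$ acts through $\chi$. To \emph{modify $\sigma$ by $R$} is to multiply the $\sigma(z_j)$ and $y_i(\sigma)$ on the left by elements $u_z\in R$, one for each generator $z$. Modulo $[R,R]$ this multiplies $\sigma(W)$ on the left by $\sum_z\sigma(\partial_z)u_z$, where
\begin{gather*}
\partial_{z_1}=1+z_1,\qquad \partial_{z_2}=z_1^2(1+z_2+z_2^2+z_2^3z_3),\qquad \partial_{z_3}=z_1^2z_2^3(1-{}^{z_3}z_2),\\
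\partial_{x_i}=W_0x_1\cdots x_{i-1}(1-x_i).
\end{gather*}
These lie in the kernel $\mathcal I$ of $\chi:\Z_2[[F]]\to\Z_2$, which is a free right module on the $z-\chi(z)$. Modulo $2$ their linear terms are these basis elements, with $z_2$ and $z_3$ exchanged. Hence the $\partial_z$ are also a basis of $\mathcal I$.

\begin{lem}\label{lem:absorb}
Suppose the image of $R$ in $F/\Phi(F)\langle x_1,\dots,x_r\rangle\cong\F_2^3$ has order at most $2$. Let $\alpha$ be an invertible frame and $\sigma$ a frame with $\sigma(F)R=F$. If the \emph{defect} $\sigma(W)\alpha(W)^{-1}$ lies in $R^*$, then $\sigma$ can be modified by $R$ so that $\sigma(W)=\alpha(W)$. The same holds when $z_1,z_2,z_3$ and $W_0$ are omitted, in which case $R^*=[R,F]$.
\end{lem}

\begin{proof}
Let $R_1=R^2[R,F]$. It suffices to move the defect into $R_1^*$. The new frame is then invertible, we can repeat with $R_1$ in place of $R$, and the process converges.

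Work modulo $R_1^*$. For $y\in F$ and $u\in R$ the element $D(y,u)={}^yu\,u^{-\chi(y)}$ lies in $R_1$, so it commutes with $\ker\chi$. Since $u^2\in R_1$ we get $D(y,u)^2=D(y,u^2)=1$. Therefore $D(y,u)$ is central in $F$. It follows that it is a homomorphism in $y$, trivial on $\Phi(F)$. It equals $[y,u]$ when $\chi(y)=1$. By the hypothesis on $R$, every element of $[R,R]$ thus has the form $\prod_i[v_i,x_i]$ with $v_i\in R$. Modifying the $y_i$ by the $v_i$ multiplies the defect by this element.

Modulo $[R,R]$ the sums $\sum\sigma(\partial_z)u_z$ fill $\mathcal IR$, which is the image of $R^*$. So one modification moves the defect into $[R,R]$, and a second removes it.
\end{proof}

For a set $I$ of strands let $\cK_I$ be the normal subgroup they generate, and $\pi_I$ the retraction of $F$ sending them to $1$. Let $\cP(I)$ be the normal subgroup of $\cA$ acting trivially on $F/\cK_I$, and put
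\[
\cP_J=\bigcap_{k\in J}\cP(\{k\}).
\]
We drop braces around single indices. The frame which sends $x_k$ to $\gamma\star x_k$ and fixes the other generators has defect in $\cK_k^*$. So Lemma \ref{lem:absorb} gives:
\begin{equation}\label{eq:push}
\text{for every $\gamma\in F$ there is $\lambda\in\cP_k$ with $y_k(\lambda)\in\cK_k\gamma$.}
\end{equation}

\subsection{Presentations}
Let $S$ be a finite ordered set of odd primes, and index the strands by $S$. Let $\cG_S$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $S\cup\{2,\infty\}$. Its generator rank is $|S|+2$.

The maximal pro-$2$ quotient of $G_{\Q_2}$ is $\langle z_1,z_2,z_3\mid W_0\rangle$, with cyclotomic character $\chi$; see \cite{Lab}, where the third generator is inverted. We fix this identification. For odd $p$ the corresponding group is $\langle x,y\mid(y\star x)x^{-1}\rangle$, where $x$ is any generator of inertia, $y$ is any Frobenius and $\chi(y)=p$.

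A \emph{presentation} of $\cG_S$ is a surjection $\theta:F\to\cG_S$ together with $\beta\in\cA$ such that:
\begin{enumerate}
\item $\theta$ restricted to $\langle z_1,z_2,z_3\rangle$ comes from an embedding $\overline\Q\to\overline\Q_2$;
\item for $p\in S$, the elements $\theta(x_p)$ and $\theta(y_p(\beta))$ are a generator of inertia and a Frobenius at one place above $p$;
\item $\theta\beta(z_1)$ is a complex conjugation, and $\theta\beta(z_2)=1$.
\end{enumerate}
Killing the strands outside a subset $S'$ gives a presentation of $\cG_{S'}$, called the \emph{reduction} to $S'$.

\begin{prop}\label{prop:pres}
Presentations exist. In any presentation $R=\ker\theta$ is normally generated by $W_0$, $\beta(z_1)^2$, $\beta(z_2)$ and the $\beta(x_p)x_p^{-1}$.
\end{prop}

\begin{proof}
For frames $\alpha,\beta$ put $\mathsf r_p=\beta(x_p)\alpha(x_p)^{-1}$ and $g_p=\alpha(W_0\prod_{p'\text{ before }p}x_{p'})$. Then
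\begin{equation}\label{eq:defect}
\beta(W)\alpha(W)^{-1}=\beta(W_0)\,\alpha(W_0)^{-1}\prod_{p\in S}{}^{g_p}\mathsf r_p .
\end{equation}

Choose local generators in $\cG_S$ at each $v\in S\cup\{2\}$. Given an extension of the local group by $\mu_{2^n}$, lift them and evaluate the local relator. The value does not depend on the lifts, is additive in the extension, and vanishes only if the extension splits. So it equals $\iota_v(\mathrm{inv}_v)$ for an isomorphism $\iota_v:\Q_2/\Z_2\to\mu_{2^\infty}$. Conjugating the generators by $g\in\cG_S$ multiplies $\iota_v$ by the cyclotomic character of $g$. This character is onto $\Z_2^\times$, so we can arrange that $\iota_p=-\iota_2$ for all $p\in S$.

These choices define $\theta$. It is onto because inertia groups generate $\cG_S$, and the image of $R$ in $F/\Phi(F)$ has order $2$. Take a frame $\beta$ satisfying (2) and (3), with $\beta(z_2)=1$ and $\beta(z_3)=z_3$. Looking at quadratic characters shows that $\beta(F)R=F$. An equivariant map $R\to\mu_{2^n}$ defines an extension of $\cG_S$ by $\mu_{2^n}$. By \eqref{eq:defect} it sends $\beta(W)W^{-1}$ to $-\iota_2(\sum_v\mathrm{inv}_v)$, where $\beta(z_1)^2$ accounts for $v=\infty$. This vanishes by reciprocity. So the defect lies in $R^*$, and Lemma \ref{lem:absorb} gives a presentation.

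For the second statement, let $\lambda:R\to\F_2$ be $F$-invariant and kill the listed elements. We must show that $\lambda=0$. The map $G_\Q\to\cG_S$ lifts to $F/\ker\lambda$ everywhere locally, hence globally. After a quadratic twist the lift is unramified outside $S\cup\{2,\infty\}$. So $F/\ker\lambda\to\cG_S$ splits, and $\lambda$ extends to a quadratic character of $F$. Since $\beta$ is invertible, $\beta(z_2)$ spans the image of $R$ in $F/\Phi(F)$. Hence $\lambda=0$.
\end{proof}

The word representing a Frobenius can be chosen freely.

\begin{prop}\label{prop:free}
Let $(\theta,\beta)$ be a presentation, $p\in S$, $u\in R$ and $g\in F$. There is a presentation with the same reduction to $S\setminus\{p\}$ in which $y_p\equiv{}^g(u\,y_p(\beta))$ modulo $\cK_p$.
\end{prop}

\begin{proof}
Put $\cK=\cK_p$ and $A=(R\cap\cK)/(R\cap\cK)^*$. The commutator $\cK\times R\to A$ is biadditive and $F$-equivariant. So the group generated by its values is the sum of the groups $[\cK,\mathsf r]$, where $\mathsf r$ runs over normal generators of $R$.

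Let $\alpha$ send $x_p$ to $g\star x_p$ and fix the other generators. Change $\beta$ by replacing $y_p$ with $guy_p$. The action $\star$ is trivial on $A$, so $\mathsf r_p$ changes in $A$ by $[u,\beta(x_p)]$. The conjugators in \eqref{eq:defect} change by elements of $\cK$. Thus the new defect lies in $[\cK,R](R\cap\cK)^*$.

For $k\in\cK$ consider the following moves:
\begin{itemize}
\item multiply $\beta(z_3)$ on the left by $k$;
\item conjugate $\beta(z_1)$ by $k$;
\item conjugate $\alpha(z_1),\alpha(z_2),\alpha(z_3)$ by $k$;
\item for $p'\in S$, taken in order, conjugate $\alpha(x_{p'})$ and $\beta(x_{p'})$ by $k$.
\end{itemize}
By \eqref{eq:defect} each changes the defect in $A$ by $[k,\mathsf r]$, where $\mathsf r$ is ${}^{\beta(z_3)}\beta(z_2)$, $\beta(z_1)^2$, $W_0^{-1}$ or $\mathsf r_{p'}$ respectively, and by commutators with relators later in this list. By Proposition \ref{prop:pres} we can therefore move the defect into $(R\cap\cK)^*$. Remove it by Lemma \ref{lem:absorb}.

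Now $(\theta\alpha,\alpha^{-1}\beta)$ is a presentation, because
\[
y_{p'}(\alpha^{-1}\beta)=\alpha^{-1}\big(y_{p'}(\beta)y_{p'}(\alpha)^{-1}\big)
\]
and the local data at each place have only been conjugated, up to the choice of generator of inertia. As $\alpha$ is trivial modulo $\cK$, it has the stated properties.
\end{proof}

Let $\phi:F\to H$ be a homomorphism to a finite group whose \emph{labels} $\phi(x_i)$ have order at most $2$. The \emph{profile} of a frame $\sigma$ with respect to $\phi$ is the tuple
\[
\mathbf t=\big(\phi\sigma(z_1),\phi\sigma(z_2),\phi\sigma(z_3);\ (\phi(y_i(\sigma))\langle\phi(x_i)\rangle)_i\big).
\]
It determines $\phi\sigma$. By \eqref{eq:cocycle} the group $\cA$ acts on profiles on the right. Let $\St(\phi)$ be the stabilizer of the profile of the identity. By Proposition \ref{prop:pres}, the profile of $\beta$ tells us whether $\phi$ factors through $\cG_S$, and what its Frobenius elements at $S$ are. So counting extensions amounts to finding the distribution of this profile.

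\section{Bounding the error term}\label{sec:error}

Let $B$ be a set of strands. Write $\cK=\cK_B$ and $\cP=\cP(B)$. Let $F_0\cong F/\cK$ be generated by the remaining generators, which we call \emph{fixed}. For $k\in B$ let $\ell_k(\sigma)\in F_0$ be the image of $y_k(\sigma)$. Each $\ell_k$ is an anti-homomorphism on $\cP$, and it is trivial on $\cP_l$ for $l\neq k$. By \eqref{eq:push} the map $(\ell_k):\cP\to F_0^B$ is onto. Let $\cN=\cN(B)$ be the product of the groups $\cP_{\{k,l\}}$ over distinct $k,l\in B$. All the $\ell_k$ are trivial on $\cN$.

We need to erase a strand and put it back unbraided. For $\sigma\in\cA$ let $e_k\sigma$ be the automorphism which equals $\pi_k\sigma$ on $\pi_k(F)$ and fixes $W$. If $W=W_1x_kW_2$, it is the frame with
\begin{equation}\label{eq:erase}
y_k(e_k\sigma)=\pi_k\sigma(W_2)\,W_2^{-1},\qquad y_i(e_k\sigma)=\pi_k(y_i(\sigma))\quad(i\ne k).
\end{equation}
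Then $e_k$ is an idempotent endomorphism of $\cA$ with kernel $\cP_k$, and $e_k\cP(I)\subset\cP(I\setminus k)$. Put $\Delta_k\sigma=\sigma\,(e_k\sigma)^{-1}\in\cP_k$.

\begin{lem}\label{lem:erase}
\begin{enumerate}
\item[(i)] $\Delta_k$ maps any product of groups $\cP_J$ into the product of the $\cP_{J\cup k}$.
\item[(ii)] The $\cP_k$ with $k\in B$ generate $\cP$, and $\bigcap_{k\in B}\cP(B\setminus k)\subset\cN$.
\item[(iii)] If $\sigma\in\St(\phi\pi_k)$ then $e_k\sigma\in\St(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\Delta_k(\sigma\tau)={}^\sigma(\Delta_k\tau)\,\Delta_k\sigma$, and (iii) from \eqref{eq:erase}. For (ii), apply $\sigma=\Delta_k\sigma\cdot e_k\sigma$ for each $k\in B$ in turn. This gives $\sigma=\prod_{J\subset B}\sigma_J$, where $\sigma_J\in\cP_J$ is obtained by using $\Delta_k$ for $k\in J$ and $e_k$ for $k\notin J$. If $\sigma\in\cP(B\setminus J)$ then $\sigma_J=1$.
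\end{proof}

Call a surjection $\phi:F\to H$ \emph{$q$-rich} on $B$ if every conjugacy class that contains the label of a strand in $B$ contains the labels of at least $q$ strands in $B$. Write $U^{[q]}=U^q[U,U]$. The next proposition is proved in Section \ref{sec:orbits}.

\begin{prop}\label{prop:orbit}
For each $n$ there is $q$ with the following property. Let $\phi:F\to H$ be $q$-rich on $B$, with $|H|\le n$ and labels of order at most $2$. Then $F_0$ has a normal subgroup $U$ of index at most $q$ such that every $\sigma\in\cP$ with $\ell_k(\sigma)\in U^{[q]}$ for all $k\in B$ lies in $\St(\phi)\cN$.
\end{prop}

We also need a Chebotarev theorem valid for most fields. Fix $A,D\ge1$ and $0<\epsilon<1$, and put $Y=\exp((\log X)^\epsilon)$. Cover the primes in $(Y,X]$ by consecutive \emph{intervals}, each consisting of the primes in $(P,P(1+(\log X)^{-A})]$ for some $P\geq Y$.

Call an odd squarefree $n\le X^2$ \emph{exceptional} if
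\begin{equation}\label{eq:exceptional}
\Big|\sum_{p\in I,\ p\nmid n}\psi(\mathrm{Frob}_p)\Big|>|I|(\log X)^{-A}
\end{equation}
for some interval $I$ and some nontrivial irreducible Artin character $\psi$ of $G_\Q$, whose representation has image a $2$-group of order at most $D$ and whose odd ramified primes have product $n$. Put
\[
\cE(m)=(\log X)^{-A}+\sum_{n\text{ exceptional}}\Big(\frac{\gcd(n,m)}n\Big)^{1/2}.
\]
The following is proved in the appendix.

\begin{lem}\label{lem:cheb}
We have $\sum_{m\le X}\cE(m)\ll X(\log X)^{-A}$.
\end{lem}

Now fix a set $S_0$ of odd primes with product $m$, and increasing distinct intervals $I_k$ $(k\in B)$ disjoint from $S_0$, with $m\prod_k\max I_k\le X$. Order $S=S_0\cup\bigcup I_k$ with $S_0$ first and the rest by size.

We construct a random presentation of $\cG_S$. Start with any presentation, and let $\eta_p$ denote the image of $y_p$ after killing $x_p$ and all later strands. Run through the $p\in\bigcup I_k$ in order. At each one, use Proposition \ref{prop:free} to make $\eta_p$ uniformly random among all words which represent a conjugate of Frobenius in the reduction to the earlier primes. That reduction is never changed again. Only a fixed finite quotient of $F$ will matter, so the probability space may be taken finite.

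For $\mathbf p\in\prod I_k$ let $\beta_{\mathbf p}$ be the braid of the reduction to $S_0\cup\{p_k\}$. We regard all of these as elements of one group $\cA$ on $r=|S_0|+|B|$ strands. Let $\beta_0$ be the braid of the reduction to $S_0$, extended by the identity on the strands in $B$. Then $\sigma_{\mathbf p}=\beta_{\mathbf p}\beta_0^{-1}$ lies in $\cP$, and $y_k(\sigma_{\mathbf p})=y_k(\beta_{\mathbf p})$ for $k\in B$.

\begin{prop}\label{prop:equi}
There are $q$ and $D$, depending only on $\Gamma$, with the following property. Let $\phi:F\to\Gamma$ be $q$-rich on $B$, with labels in $C$. If $\mathbf p$ is uniform and $\sigma\in\cP$ is Haar random, then for every $\mathbf t$
\[
\Pr(\beta_{\mathbf p}\text{ has profile }\mathbf t)=\Pr(\sigma\beta_0\text{ has profile }\mathbf t)+O\big(D^r\cE(m)^{1/D}\big).
\]
\end{prop}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $\Gamma$. Let $\cO$ be the $\cP$-orbit of the profile of the identity, so $|\cO|\le|\Gamma|^{r+3}$. Decompose $\mathbb C[\cO]$ orthogonally into irreducibles. Let $V$ be a nontrivial summand and $v$ the projection of the base point to $V$. It suffices to bound each coordinate of the mean of $v\sigma_{\mathbf p}$.

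\emph{Step 1: a maximal set of strands.} By Lemma \ref{lem:erase}(ii) some $\cP_k$ acts nontrivially on $V$. Choose $J\subset B$ of largest size such that $\cP_J$ acts nontrivially. Since $\cP_J$ is normal, it has no nonzero invariants in $V$.

The size of $J$ is bounded. Indeed, if $u\in\bigcap_{k\in I}\cK_k$, then every monomial in the Magnus expansion of $u-1$ contains $x_k-1$ for each $k\in I$. The augmentation ideal of $\F_2[\Gamma]$ is nilpotent, so $\phi(u)=1$ once $|I|\ge|\Gamma|$. For $\sigma\in\cP_J$ this applies with $I=J$ to the $\sigma(z_i)z_i^{-1}$. It applies with $I=J\setminus i$ to $y_i(\sigma)$, normalized to have exponent sum $0$ in $x_i$. So $\cP_J$ acts trivially on $\cO$ when $|J|>|\Gamma|$.

Let $j=\max J$, $J_0=J\setminus j$ and $B'=B\setminus J_0$. Let $F_1$ be generated by $F_0$ and the strands in $J_0$, and let $\ell(\sigma)\in F_1$ be the image of $y_j(\sigma)$.

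\emph{Step 2: $\cP_J$ acts through $\ell$.} Consider $\hat\phi=(\phi\pi_I)_{I\subset J_0}$, a map from $F$ onto a subgroup of bounded order in a power of $\Gamma$. By richness the generators outside $J_0$ already generate $\Gamma$, so this subgroup contains the diagonal. Hence $\hat\phi$ is $(q-|J_0|)$-rich on $B'$.

For large $q$, Proposition \ref{prop:orbit} applied to $B'$ gives a bounded $q'$ and a normal subgroup $U\le F_1$ of bounded index with the following property. Every $\tau\in\cP_J$ with $\ell(\tau)\in U^{[q']}$ can be written $\tau=s\nu$, with $\nu\in\cN(B')$ and $s\in\mathcal T=\bigcap_{I\subset J_0}\St(\phi\pi_I)$.

Let $k\in J_0$. By Lemma \ref{lem:erase}(iii), $e_k$ preserves $\mathcal T$. Since $e_k\tau=1$ we get $e_k\nu\in\mathcal T$. So we may replace $\nu$ by $(e_k\nu)^{-1}\nu$, which is a conjugate of $\Delta_k\nu$. Do this for every $k\in J_0$. By Lemma \ref{lem:erase}(i), $\nu$ now lies in a product of groups $\cP_{J'}$ with $|J'|=|J|+1$, and these act trivially on $V$. Thus $v\tau=v$.

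Let $\Delta$ be $\Delta_j$ followed by the $\Delta_k$, $k\in J_0$, in some order. Let $\nabla$ be the composite, in the same order, of the maps $\eta\mapsto\pi_k(\eta)^{-1}\eta$ on $F_1$. Put $T=F_1\cap\bigcap_{k\in J_0}\cK_k$. The strands after $j$ lie in $B'$, so \eqref{eq:cocycle} and \eqref{eq:erase} give
\[
\ell(\Delta\sigma)=\nabla\ell(\sigma),\qquad \nabla(\eta u)=\nabla(\eta)u\quad(u\in T).
\]
With \eqref{eq:push} this shows that $\ell(\cP_J)=T$. Hence each coordinate of $v\tau$, for $\tau\in\cP_J$, equals $\Psi(\ell(\tau))$ for a function $\Psi$ on $T/(T\cap U^{[q']})$. We have $|\Psi|\le1$, and $\Psi$ has mean zero because $V$ has no $\cP_J$-invariants.

\emph{Step 3: Cauchy--Schwarz.} By construction $\sigma=\Delta\sigma\cdot\prod_{k\in J}\sigma_k$, where $\sigma_k$ depends only on $\sigma$ modulo $\cP_k$. Multiplying out matrices, a coordinate of $v\sigma_{\mathbf p}$ is a sum of at most $|\cO|^{|J|}$ terms
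\begin{equation}\label{eq:term}
\Psi(\nabla\ell(\sigma_{\mathbf p}))\prod_{k\in J}a_k(\mathbf p),
\end{equation}
where $|a_k|\le1$ and $a_k$ does not depend on $p_k$. Here $\ell(\sigma_{\mathbf p})$ is an image of $\eta_{p_j}$, and depends only on the $p_k$ with $k\in J$.

Apply Cauchy--Schwarz once for each $k\in J$, to remove $a_k$. The $2^{|J|}$-th power of the absolute value of the mean of \eqref{eq:term} is then at most the mean of
\begin{equation}\label{eq:cube}
\Big|\frac1{|I_j|}\sum_{p\in I_j}\Theta(\eta_p)\Big|^2
\end{equation}
over the presentation and over all \emph{cubes} $(p_k^0,p_k^1)_{k\in J_0}\in\prod I_k^2$. Here $\Theta$ is the product, over the vertices of the cube, of the corresponding values of $\Psi\nabla$ or their complex conjugates.

Discard the cubes with some $p_k^0=p_k^1$, and those for which an exceptional $n$ divides $m\prod p_k^0p_k^1$. A given prime $p$ occurs in the cube with probability at most $p^{-1/2}$, so the discarded proportion is $O(\cE(m))$.

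Fix one of the remaining cubes, and let $S'$ consist of its primes together with $S_0$. Then $\Theta$ is a fixed function on the free group $F'$ belonging to $S'$. Embed $T$ in $F'$ using the strands $p_k^1$. Right multiplication by this copy of $T$ affects only the factor at the vertex $(p_k^1)_k$. So $\Theta$ has Haar mean zero.

Also $\nabla\eta$ is a word in the $\pi_I(\eta)$. So $\Theta$ factors through $F'/U_1^{[q']}$, where $U_1$ is an intersection of boundedly many preimages of $U$. This quotient has order $O(1)^{r+1}$. Its irreducible representations have images of bounded order, since it has an abelian normal subgroup of bounded index and exponent. We take $D$ above this bound.

Given the choices made before $p$, the expectation of $\Theta(\eta_p)$ is $\bar\Theta(\mathrm{Frob}_p)$. Here $\bar\Theta$ is the class function on $\cG_{S'}$ obtained by averaging $\Theta$ over relations and conjugation. It is a combination of $O(1)^{r+1}$ nontrivial irreducible characters with coefficients at most $1$ in absolute value, and none of them satisfies \eqref{eq:exceptional}. The differences $\Theta(\eta_p)-\bar\Theta(\mathrm{Frob}_p)$ are orthogonal as $p$ varies. So the expectation of \eqref{eq:cube} is $\ll|I_j|^{-1}+O(1)^{r+1}(\log X)^{-2A}$. Enlarging $D$ finishes the proof.
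\end{proof}

\section{Orbits of the braid group}\label{sec:orbits}

Replacing the strands in $B$ by conjugates under $F_0$, we may assume that they come last, so that $W=W'W_B$ with $W'\in F_0$. This only conjugates the $\ell_k$. Let $F_B$ be generated by the strands in $B$. Let $\cQ$ be the group of frames of $F_B$ fixing $W_B$, extended by the identity on $F_0$. By Lemma \ref{lem:erase}(ii), $\cQ\subset\cN$.

For $\sigma\in\cP$ and a fixed generator $z$, define $u_z(\sigma)\in\cK$ by $\sigma(z)=u_z(\sigma)z$ if $z\in\{z_1,z_2,z_3\}$, and by $\sigma(z)={}^{u_z(\sigma)}z$ if $z$ is a strand. The $u_z$ satisfy the rule \eqref{eq:cocycle}.

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
We first pass to a cover of $H$. We then use $\cN$ to make the $u_z$ trivial there, and finish with $\cQ$.

Open subgroups of a free pro-$2$ group have trivial $H_2$. So there is a surjection $\tilde H\to H$ from a $2$-group of order bounded in terms of $n$, such that for each subgroup of $H$ the map from its preimage is zero on $H_2(\cdot,\Z)$. Lift the images of the fixed generators, and one label from each class occurring in $B$. Replace $\tilde H$ by the subgroup these lifts generate, which still maps onto $H$. Lift the other labels as conjugates of those already chosen. This gives a $q$-rich lift $\tilde\phi:F\to\tilde H$.

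Put $\tilde M=\tilde\phi(\cK)$ and $M=\phi(\cK)$. Then $H_2(\tilde M,\Z)\to H_2(M,\Z)$ is zero. Let
\[
U=\{\gamma\in F_0:\tilde\phi(\gamma)\in\tilde M,\ \chi(\gamma)\equiv1\bmod|\tilde H|\},
\]
and take $q$ to be a large power of $2$.

The statement is unchanged if we replace $\tilde\phi$ by $\tilde\phi\lambda$ with $\lambda\in\cP$. Since the $\ell_k(\lambda)$ are arbitrary and $\tilde\phi$ is rich, we may assume:
\begin{equation}\label{eq:ample}
\text{the labels in $B$ generate $\tilde M$, even if any one is omitted.}
\end{equation}
This remains true for $\tilde\phi\sigma$ whenever all $\ell_k(\sigma)\in U$, since the labels are then only conjugated in $\tilde M$. Now let $\sigma$ be as in the statement.

\emph{Step 1: $\tilde\phi(u_z(\sigma))\in\gamma_2\tilde M$.} The group $\cK^{\ab}$ is the free module on the strands in $B$ over $\Lambda=\Z_2[[F_0]]$. For $\gamma\in F_0$ put $\gamma^\flat=\chi(\gamma)^{-1}\gamma\in\Lambda$. Define $\nu_z(\gamma)\in\Lambda$ by
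\[
\sum_{z\text{ fixed}}\partial_z\,\nu_z(\gamma)=W'(1-\gamma^\flat).
\]
The matrix $(\nu_z(z'))$, indexed by fixed generators, relates two bases of $\ker(\chi:\Lambda\to\Z_2)$. So it is invertible. For $\tau\in\cP$, the equation $\tau(W)=W$ read in $\cK^{\ab}$ says that
\begin{equation}\label{eq:linear}
u_z(\tau)=\sum_{k\in B}\nu_z(\ell_k(\tau))\,x_k .
\end{equation}
We have $\nu_z(\gamma\gamma')=\nu_z(\gamma)\gamma'^\flat+\nu_z(\gamma')$. The elements $\gamma^\flat$ with $\gamma\in U$ act trivially on $\tilde M^{\ab}$. So $\nu_z$ gives a homomorphism from $U$ to the additive group $\mathrm{End}(\tilde M^{\ab})$. It kills $U^{[q]}$, which proves the claim.

\emph{Step 2: we may assume that $\tilde\phi(u_z(\sigma))=1$.} Suppose these elements lie in $\gamma_i\tilde M$ with $i\ge2$. Put $\psi=\tilde\phi\sigma$ and $L_i=\gamma_i\tilde M/\gamma_{i+1}\tilde M$. Replacing $\sigma$ by $\sigma\tau$ multiplies them by the $\psi(u_z(\tau))$. We construct enough $\tau\in\cN$ to cancel them in $L_i$.

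Choose a fixed generator $z'$, a strand $k\in B$ and $t\in\gamma_{i-1}\tilde M$. Take $\lambda\in\cP_k$ with $\ell_k(\lambda)=z'$, and put $\psi'=\psi\lambda^{-1}$. By \eqref{eq:ample} we can write $\psi'(x_k)\equiv\prod_{l\in B\setminus k}\psi'(x_l)^{n_l}$ modulo $\gamma_2\tilde M$, and $t=\psi'(y)$ with $y\in\gamma_{i-1}F_B$. Consider the frame of $F_B$ with $y_k=y$ and $y_l=y^{-n_l}$. Its defect is $[y,x_k\prod x_l^{-n_l}]$ modulo $\gamma_{i+1}F_B$. So it lies in $[R,F_B]$, where $R=F_B\cap\psi'^{-1}(\gamma_i\tilde M)$.

Lemma \ref{lem:absorb} now gives $\alpha\in\cQ$ with $\psi'\alpha(x_l)=\zeta_l\psi'(x_l)$ for $l\in B$, where all $\zeta_l\in\gamma_i\tilde M$, and $\zeta_k=[t,\psi'(x_k)]$ in $L_i$. The map $u\mapsto\psi'\alpha(u)\psi'(u)^{-1}$ induces the $\Lambda$-linear map $\cK^{\ab}\to L_i$ sending $x_l$ to $\zeta_l$. Put $\tau=\lambda^{-1}\alpha\lambda\in\cN$. By \eqref{eq:cocycle} and \eqref{eq:linear}, in $L_i$ we have
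\[
\psi(u_z(\tau))=\psi'\alpha(u_z(\lambda))\,\psi'(u_z(\lambda))^{-1}=\nu_z(z')\,[t,\psi'(x_k)].
\]

In $\tilde M^{\ab}$ we have $\psi'(x_k)=(z'^\flat)^{-1}\psi(x_k)$, which does not change when $\sigma$ is multiplied by an element of $\cN$. For each $z'$ the commutators $[t,\psi'(x_k)]$ therefore generate $L_i$ as $t$ and $k$ vary. Since $(\nu_z(z'))$ is invertible, a product of such $\tau$ moves all the $\tilde\phi(u_z(\sigma))$ into $\gamma_{i+1}\tilde M$. Induction on $i$ completes this step.

\emph{Step 3.} Now $\tilde\phi\sigma=\tilde\phi$ on $F_0$, and hence on $W_B$. Choose $y_k'\in F_B$ with $\tilde\phi(y'_k)=\tilde\phi(y_k(\sigma))$. The defect of this frame of $F_B$ lies in $[F_B,F_B]\cap\ker\tilde\phi$. By Hopf's formula and the choice of $\tilde H$, it lies in $[R,F_B]$ with $R=F_B\cap\ker\phi$. Lemma \ref{lem:absorb} gives an element of $\cQ$ with the same profile as $\sigma$ with respect to $\phi$.
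\end{proof}

Next we find the size of the orbits. We use the following fact. If $g_1,\dots,g_n$ generate a central extension $E$ of a finite $2$-group, and the $t_k\in E$ are independent and Haar random, then
\begin{equation}\label{eq:uniform}
\textstyle\prod_k{}^{t_k}g_k\text{ is uniform on a coset of }[E,E].
\end{equation}
To see this, let $\gamma_iE$ be the last nontrivial term, with $i\geq2$. Multiplying the $t_k$ by $v_k\in\gamma_{i-1}E$ multiplies the product by $\prod[v_k,g_k]$, which can be any element of $\gamma_iE$. Then use induction on $i$.

\begin{prop}\label{prop:size}
Let $\phi:F\to\Gamma$ be $|\Gamma|$-rich on $B$ with labels in $C$, and let $\cO$ be the set of profiles of elements of $\cP$.
\begin{enumerate}
\item[(a)] We have $|\cO|\gg_\Gamma|G|^{|B|}$.
\item[(b)] Suppose that $\phi(\cK)=\Gamma$ and that every label is conjugate to a label in $B$. Let $\cB_0\le H^2(\Gamma,\F_2)$ consist of the extensions in which the labels lift to involutions, and let $\tilde\Gamma$ be the associated extension of $\Gamma$ by the dual of $\cB_0$. Then $\cO$ consists of the profiles whose defect vanishes in $\tilde\Gamma$, and
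\[
|\cO|=|\Gamma^{\ab}||\Gamma|^2|G|^r/|\cB_0|.
\]
In particular $\cO$ is stable under $\cA$.
\end{enumerate}
\end{prop}

In (b), the image of $\sigma(W)W^{-1}$ under a lift of $\phi$ to $\tilde\Gamma$ depends only on the profile of $\sigma$. It does not depend on the lift, because $W_0$ has even exponent sums.

\begin{proof}
(a) Let $M=\phi(\cK)$. As $\lambda$ runs over $\cP$, the cosets $\phi(\ell_k(\lambda))M$ take all values in $(\Gamma/M)^B$. For a positive proportion of these values $\phi\lambda(F_B)=M$, since this can be ensured by prescribing at most $|\Gamma|$ coordinates.

For such $\lambda$ put $R=F_B\cap\ker\phi\lambda$. The commutator subgroup of $F_B/[R,F_B]$ has bounded order by Hopf's formula. By \eqref{eq:uniform} and Lemma \ref{lem:absorb}, a positive proportion of the tuples in $M^B$ have the form $(\phi\lambda(y_k(\alpha)))_k$ with $\alpha\in\cQ$. So the products $\lambda\alpha$ have $\gg(|\Gamma/M|\cdot|M|/2)^{|B|}$ different profiles.

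(b) The condition is clearly necessary. Conversely, realize such a profile by a frame $\sigma$ which is trivial modulo $\cK$. Its defect $\delta$ lies in $\cK^*$. Let $R=\ker\phi$ and $R_0=R\cap\cK$, so that $F=R\cK$. Let $Q\le R_0$ be generated by $R_0^*$ and the $(\gamma\star x_k)x_k^{-1}$, for $\gamma\in R$ and $k\in B$. Replacing $y_k$ by $y_k\gamma$ keeps the profile and multiplies $\delta$ by this generator modulo $R_0^*$. By Lemma \ref{lem:absorb} it is enough to show that $\delta\in Q$.

Put $Q'=Q\langle x_k^2:k\in B\rangle$ and $E=\cK/Q'$. The normal subgroup $R$ centralizes the $x_k$ in $E$, so it centralizes $E$. It contains an element with $\chi=-1$, so $R_0/Q'$ is killed by $2$. As $F/\cK$ is free, the surjection $R\to F/\cK$ splits, and $F/Q'\cong E\times F/\cK$. The projection to $E$ lifts $\phi$, and the labels lift to involutions. So $E$ is a pushout of $\tilde\Gamma$, and $\delta\in Q'$. Finally $\delta$ and $Q$ vanish in $\cK/\cK^*\cong\Z_2^B$, where the $x_k^2$ are independent. Hence $\delta\in Q$.

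The kernel of $\tilde\Gamma\to\Gamma$ lies in $\Phi(\tilde\Gamma)$, so the lifted labels generate $\tilde\Gamma$. They are involutions, so $[\tilde\Gamma,\tilde\Gamma]=\Phi(\tilde\Gamma)$ has order $|\cB_0||\Gamma|/|\Gamma^{\ab}|$. By \eqref{eq:uniform} the defects of the $|\Gamma|^3|G|^r$ possible profiles are equidistributed in this group.
\end{proof}

\section{Computing the moments}

By the Selberg--Delange method, locally uniformly in $z>0$,
\begin{equation}\label{eq:SD}
\sum_{d\in\cD_X^\pm}z^{\omega(d)}\sim\lambda(z)X(\log X)^{z-1},
\end{equation}
where $\lambda$ is positive, continuous and the same for both signs.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Write $d=d_0\prod p^*$, where $d_0\in\{1,-4,\pm8\}$ and $p^*=\pm p\equiv1\bmod4$. We sum over discriminants of both signs, and impose the sign through complex conjugation. Its image must be $1$ in the real case and must lie in $C$ in the imaginary case.

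A \emph{box} is obtained by fixing $d_0$ and the odd prime factors up to $Y$, and letting the other prime factors run over given distinct intervals. All but $O(X(\log X)^{1-A})$ discriminants with $|d|<X$ lie in a box contained in that range. Since $|\Sur_\Gamma(d)|\le|\Gamma|^{\omega(d)+2}$, the others are negligible by Cauchy--Schwarz when $A$ is large.

Fix a box with $r$ odd primes, of which $r_0$ are at most $Y$. Assign to each of the $r$ positions a conjugacy class in $C_w$, and count the $\rho$ with these inertia classes. Let $B$ be the set of positions above $Y$ whose class is assigned to at least $q$ positions above $Y$. Here $q\geq|\Gamma|$ is as in Proposition \ref{prop:equi}. Fix the primes in the other positions. They form the set $S_0$, and $|S_0|\le r_0+cq$.

By Proposition \ref{prop:pres}, the $\rho$ being counted correspond to the surjections $\phi:F\to\Gamma$ with the following properties.
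\begin{itemize}
\item Each label $g_i$ lies in its assigned class.
\item The restriction of $\phi$ to $\langle z_1,z_2,z_3\rangle$ is a homomorphism of $G_{\Q_2}$ of the type required by $d_0$.
\item The profile $(t_1,t_2,t_3;(s_i\langle g_i\rangle)_i)$ of $\beta_{\mathbf p}$, written with $s_i\in G$, has $t_1$ as required by the sign, $t_2=1$, and $(g_i,s_i)\in\Omega$.
\end{itemize}
The weight at the $i$th prime is $w(g_i,s_i)$. If $d_0=1$ there are $|\Gamma|$ local homomorphisms at $2$, the unramified ones. Otherwise they factor through $C_2\times\Z_2$, and each element of $\Omega$ occurs twice as $\xi_2$. In both cases their total weight is $|\Gamma|\bar w^{\,\omega(d_0)}$.

By Proposition \ref{prop:equi} we may replace $\beta_{\mathbf p}$ by $\sigma\beta_0$. The total error is $\sum_dO(1)^{\omega(d)+1}\cE(|d|)^{1/D}$. By H\"older's inequality and Lemma \ref{lem:cheb} this is negligible for large $A$.

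First consider the assignments for which some class of $C_w$ does not occur in $B$. By Proposition \ref{prop:size}(a), each profile has probability $O(|G|^{-|B|})$. So together these assignments contribute at most
\begin{equation}\label{eq:poor}
O(1)^{r_0+1}(r+1)^{cq}(\bar w-\delta)^{r-r_0}
\end{equation}
to the mean over the box, for some $\delta\in(0,\bar w)$ depending on $w$. The sum of \eqref{eq:poor} over $d$ is $\ll X(\log X)^{\bar w-1-\delta/2+O(\epsilon)}$, which is negligible for small $\epsilon$.

For the other assignments every $\phi$ is onto, and Proposition \ref{prop:size}(b) applies, always with the same $\cB_0$. By orthogonality, a profile as above has probability
\[
\frac1{|\Gamma^{\ab}||\Gamma|^2|G|^r}\sum_{b\in\cB_0}\tilde t_1^{\,2}\,\tilde\phi(W_0)\prod_i[\tilde g_i,\tilde s_i].
\]
Here tildes denote lifts to the extension $b$ of $\Gamma$ by $\{\pm1\}$, and each factor lies in $\{\pm1\}$. We sum this expression over all assignments, at the cost of another error \eqref{eq:poor}. Since $t_3$ is free, the mean over the box becomes
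\begin{equation}\label{eq:mainterm}
\frac1{|\Gamma^{\ab}||\Gamma|}\sum_{b\in\cB_0}m_\infty(b)\,m_2(b)\,\bar w_b^{\,r},\qquad \bar w_b=\frac1{|G|}\sum_{(x,y)\in\Omega}w(x,y)[\tilde x,\tilde y].
\end{equation}
Here $m_\infty(b)$ is the sum of $\tilde t_1^{\,2}$ over the allowed $t_1$, and $m_2(b)$ is the weighted sum of $\tilde\phi(W_0)$ over the local homomorphisms at $2$. Since $|\bar w_b|\le\bar w$, the upper bound in the theorem follows.

Now let $w>0$, so that $\cB\subset\cB_0$. If $b\notin\cB$ then $[\tilde x,\tilde y]$ takes both signs. So $|\bar w_b|<\bar w$, and this term is negligible. If $b\in\cB$ all the signs are $+1$, because the local homomorphisms at $2$ lift. Thus the main term of \eqref{eq:mainterm} is $\frac12\kappa^\pm(\Gamma)\bar w^{\,\omega(d)}$. Summing over $d$ of both signs and using \eqref{eq:SD} gives \eqref{eq:weighted}. All the estimates are uniform on compact sets of positive $w$.
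\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The joint image of $k$ elements of $\Sur_\Gamma(d)$ is generated by inertia, so it lies in $\cH_k$. Hence $|\Sur_\Gamma(d)|^k=\sum_{H\in\cH_k}|\Sur_H(d)|$. Apply Theorem \ref{thm:weighted} to each $H$ with $w=a^k$.
\end{proof}

\section{Main results and implications}

Fix the sign and drop it from the notation. Put $L=\log\log X$, $\kappa=\kappa(\Gamma)$ and $Z(d)=|\Sur_\Gamma(d)|/c^{\omega(d)}$. Write $\langle u\rangle$ for the mean of a function $u$ on $\Omega$. Let
\[
u_N=\log(h_N/c),\qquad S_N(\rho)=\sum_{p\mid d}u_N(\xi_p(\rho)).
\]

\begin{lem}\label{lem:product}
Let $(\Gamma_1,G_1)$ and $(\Gamma_2,G_2)$ be admissible, and let $H=\Gamma_1\times_{C_2}\Gamma_2$. Then $H$ is admissible, $c(H)=c(\Gamma_1)c(\Gamma_2)$ and $\kappa(H)=\kappa(\Gamma_1)\kappa(\Gamma_2)$.
\end{lem}

\begin{proof}
The involutions of $H$ outside $G_1\times G_2$ are the pairs of such involutions. Fix one, $x=(x_1,x_2)$, so that $H=(G_1\times G_2)\rtimes\langle x\rangle$. Admissibility is clear, as is the multiplicativity of $c$, $|C|$ and $|\Gamma^{\ab}|/2$.

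Restriction to the subgroups $G_i\rtimes\langle x\rangle$ maps $\cB(H)$ to $\cB(\Gamma_1)\oplus\cB(\Gamma_2)$, and inflation is a section. For injectivity take an extension in $\cB(H)$. The group $G_i$ is generated by the $g_i$ for which $g_ix_i$ is an involution. For such elements $\tilde x$ inverts $\tilde g_1$, $\tilde g_2$ and $\tilde g_1\tilde g_2$, so $\tilde g_1$ and $\tilde g_2$ commute. Hence splittings over the two subgroups, chosen to agree on $x$, combine to a splitting over $H$.
\end{proof}

For $H\in\cH_k$ let $H_i$ be its projection to the first $i$ factors, with $H_0=\Gamma/G$. Let $N_i\le G$ be the kernel of $H_i\to H_{i-1}$, so that $N_1=G$. The fibre of $\Omega(H_i)\to\Omega(H_{i-1})$ through $(\xi_1,\dots,\xi_i)$ has size $|N_i|h_{N_i}(\xi_i)$. Therefore the weight
\begin{equation}\label{eq:chain}
w_H(\xi_1,\dots,\xi_k)=\prod_ih_{N_i}(\xi_i)^{-1}\quad\text{satisfies}\quad\bar w_H\le1.
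\end{equation}

\begin{lem}\label{lem:typical}
\begin{enumerate}
\item[(i)] Choose $(d,\rho)$, with $d\in\cD_X^\pm$ and $\rho\in\Sur_\Gamma(d)$, with probability proportional to $c^{-\omega(d)}$. For a conjugation invariant $u:\Omega\to\mathbb R$, the variable $L^{-1/2}(\sum_{p\mid d}u(\xi_p)-L\langle u\rangle)$ tends to a centred Gaussian of variance $\langle u^2\rangle$.
\item[(ii)] The proportion of $d$ for which some $\rho$ has $S_N(\rho)>T$ is $O(e^{-T})$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $w=c^{-1}\exp(tu/\sqrt L)$ in Theorem \ref{thm:weighted}. By \eqref{eq:SD} the moment generating function tends to $\exp(t^2\langle u^2\rangle/2)$.

For (ii), apply the upper bound in Theorem \ref{thm:weighted} to $\Gamma/N$, with $w=h_N/c$ on the image of $\Omega$ and $w=0$ elsewhere. Then $\bar w=1$, and $\rho\bmod N$ has weight $e^{S_N(\rho)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
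Lemma \ref{lem:product} gives $c_k\ge c^k$. By Theorem \ref{thm:moments} the mean is $\mu^\pm$. The $k$th moment is positive and finite if $c_k=c^k$, and infinite otherwise.

(a) The group of tuples in $\Gamma^k$ whose entries agree modulo $N$ has $c\langle h_N^{k-1}\rangle$ classes of involutions outside $G^k$, as one sees by counting commuting pairs. The subgroup they generate lies in $\cH_k$ and has at least as many classes. Together with \eqref{eq:chain} this gives, for every $N$,
\begin{equation}\label{eq:ck}
c\,\langle h_N^{k-1}\rangle\le c_k\le c\,\big(\max_{N'}\max_\Omega h_{N'}\big)^{k-1}.
\end{equation}
Part (a) follows.

(b) Suppose that $\langle u_N\rangle<-2\delta<0$ for all $N\ne G$. Let $Z'$ be the part of $Z$ coming from the $\rho$ with $S_N(\rho)\le-\delta L$ for all $N\ne G$. By Lemma \ref{lem:typical}(i), $\E(Z-Z')=0$. Sort the pairs counted by $Z'^2$ by their joint image $H$. If $N_2=G$ then $H=\Gamma\times_{C_2}\Gamma$, which contributes at most $\kappa^2+o(1)$ to $\E_X(Z'^2)$ by Lemma \ref{lem:product}. Otherwise $c^{-2\omega(d)}\le e^{-\delta L}\prod_pw_H(\xi_p)$, and the contribution is $O(e^{-\delta L})$ by \eqref{eq:chain}. So the variance of $Z'$ tends to $0$, and $Z\to\kappa$ in distribution.

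Suppose that $\langle u_N\rangle>2\delta>0$ for some $N$. The $\rho$ with $S_N(\rho)\le\delta L$ contribute $o(1)$ to the mean of $Z$. By Lemma \ref{lem:typical}(ii), almost all $d$ have no others. So $Z\to0$ in distribution.

It remains to show that $Z\not\to\kappa$ when $\max_{N\ne G}\langle u_N\rangle=0$. Call $N\ne G$ \emph{critical} if $\langle u_N\rangle=0$. Suppose first that $u_N\not\equiv0$ for some critical $N$. The $\rho$ with $S_N(\rho)\le L^{1/4}$ contribute $\kappa/2+o(1)$ to the mean, and almost all $d$ have no others. So $Z\not\to\kappa$.

Now suppose that $h_N\equiv c$ for every critical $N$. Let $Z'$ come from the $\rho$ with $S_N(\rho)\le0$ for all $N$. Again $\E(Z-Z')=0$, and by \eqref{eq:chain} every moment of $Z'$ is bounded. If $Z\to\kappa$, we would therefore have $\E(Z'^2)=\kappa^2$.

Take a minimal critical $N$. Let $N'\le N$ be generated by the $xx'$ with $x,x'\in C$ and $x\equiv x'\bmod N$. Each class of $\Omega$ modulo $N$ splits into at most $[N:N']$ classes modulo $N'$, which gives $\langle h_N/h_{N'}\rangle\le1$. By Jensen's inequality $N'$ is critical, so $N'=N$. Hence $H=\Gamma\times_{\Gamma/N}\Gamma$ lies in $\cH_2$. Both $H$ and $\Gamma\times_{C_2}\Gamma$ have $c^2$ classes, and for both the uniform measure on commuting pairs has uniform marginals on $\Omega$. Lemma \ref{lem:typical}(i) for these two groups gives $\liminf\E_X(Z'^2)\ge\kappa^2+\kappa(H)$. This is a contradiction.

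(c) The moments equal $(\mu^\pm)^k$ exactly when they are all finite and $f/c^\omega\to\mu^\pm$ in distribution. Apply (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quat}]
Write $\Gamma=\langle t,s\rangle\circ\langle i\rangle$, where $\langle t,s\rangle$ is dihedral with $t$ of order $2^{n-1}$, and $i$ is central with $i^2=t^{2^{n-2}}$. Then $G=\langle t,si\rangle$. The set $C$ consists of the $2^{n-1}$ reflections and the two elements $t^{\pm2^{n-3}}i$. So $c=3$, and $|\Gamma^{\ab}|=8$.

If $N\le\langle t\rangle$ then $h_N\le2$. The other $N\ne G$ are $\langle t^2,si\rangle$ and its image under an automorphism. For this group the cosets $sN$ and $stN$ contain $3$ and $1$ classes of involutions. So Theorem \ref{thm:main}(c) applies.

In an extension from $\cB$, lifts of central elements of $\Gamma$ commute with lifts of $C$, so they are central. Since $\tilde s$ inverts $\tilde t$, this forces $\tilde t^{\,2^{n-1}}=1$. Since $\tilde t^{\,2^{n-3}}\tilde\imath$ is an involution, $\tilde\imath^{\,2}=\tilde t^{\,2^{n-2}}$. So the extension splits, and $\cB=0$. Finally $\Aut(\Gamma,G)=\Aut\langle t,s\rangle\times C_2$ has order $4^{n-1}$.
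\end{proof}

For $n=3$ we have $h_N\le2$ for $N\ne G$, $\cB=0$ and $|\Aut(\Gamma,G)|=48$. This gives the constants $1/32$ and $1/192$ of Theorem \ref{thm:AK}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The set $C$ has four classes of size $2$ in the base group $C_2^4$, and one class of size $4$ outside it. Let $N$ be the intersection of $G$ with the base group. Then $h_N(x,y)$ is $8$ for $x$ in the base group and $2$ otherwise. So $c=5$, and $c_2\ge34>25$ by \eqref{eq:ck}.

Each $\rho$ gives some $\bar\rho\in\Sur_{D_4}(d)$, for the pair $(D_4,C_4)$. For such a $\bar\rho$, let $\omega_2$ count the primes of $d$ with inertia in the base group of $C_2\wr C_2$, and put $\omega_1=\omega(d)-\omega_2$. Twisting by genus characters gives at least $2^{\omega(d)-1}$ elements of $\Sur_{D_4}(d)$ with the same $\omega_1$ and $\omega_2$. As $c(D_4)=2$, Lemma \ref{lem:typical}(i) shows that for almost all $d$ every $\bar\rho$ satisfies
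\[
L^{1/4}\le|\omega_2-\omega_1|\le L^{3/4}.
\]
Also the first two moments for $(D_4,C_4)$ are positive and finite by Theorem \ref{thm:main}(a). So a positive proportion of $d$ have some $\bar\rho$.

The weight $w=1/h_N$ has $\bar w=1$. So $\sum_\rho4^{-\omega(d)}2^{\omega_1-\omega_2}$ has bounded mean. Hence $f(d)\le4^{\omega(d)+L^{3/4}}$ for almost all $d$, which settles the case $a<1/4$.

For the lower bound take $\bar\rho$ as above. After an automorphism of $D_4$ we have $\omega_2-\omega_1\ge L^{1/4}$. Let $E$ be the quadratic field fixed by the base group. The $\omega_2$ primes split in $E$, since their inertia groups have the base group as centralizer. By class field theory $E$ has $\gg4^{\omega_2}$ quadratic characters $\psi$ which ramify only above the odd primes among these, and at no infinite place.

Each $\psi$ induces a map $G_\Q\to C_2\wr C_2$. Together with any of the twists of $\bar\rho$ this gives a map $G_\Q\to\Gamma$ which is unramified over $K$. It is onto unless the corestriction of $\psi$ is a character of $\mathrm{Gal}(EK/\Q)$. The kernel of corestriction consists of restrictions of quadratic characters of $\Q$, so this excludes $O(2^{\omega(d)})=o(4^{\omega_2})$ of the $\psi$. Therefore
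\[
f(d)\gg2^{\omega(d)}4^{\omega_2}\ge4^{\omega(d)}2^{L^{1/4}}
\]
for a positive proportion of $d\in\cD_X^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let $\Gamma$ be the central extension of $V=\F_2\oplus\F_8\oplus\F_8$ by $A=\F_8$ with squaring map $(t,u,v)\mapsto u^3+tv$. Let $G$ be given by $t=0$. Then $C$ is the preimage of $T=\{x_u=(1,u,u^3):u\in\F_8\}$, and $c=8$. The set $T$ spans $V$, and its only linear relation is $\sum_ux_u=0$. The commutator form on $V$ has trivial radical, and $[x_u,x_{u'}]=(u+u')^3$.

We claim that $h_N\le8$, with $h_N\equiv8$ only for $N=A$ and $N=G$. Let $\bar N$ be the image of $N$ in $V$, and let $T_x=T\cap(x+\bar N)$. Then
\[
h_N(x,y)\le h_N(x,1)=\sum_{x'\in T_x}\frac{|N\cap A|}{|[x',\bar N]|}.
\]
Cubing is bijective on $\F_8$, so $|[x',\bar N]|\ge|T_x|$ and $h_N\le8$.

If $h_N\equiv8$, then $A\le N$, $|[x',\bar N]|=|T_x|$, and $[x',y]\in[x',\bar N]$ whenever $(x,y)\in\Omega$. Suppose $x=x_u$ and $x'=x_{u+e}\in T_x$ with $e\ne0$. The commutators $[x',y]$ fill $e^3\ker(\mathrm{Tr})$, and with $[x,x']=e^3$ they span $A$. Then $T_x=T$ and $N=G$. If instead every $T_x$ is a point, then $\bar N$ lies in the radical and $N=A$. This proves the claim.

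Let $H\in\cH_k$ have $c(H)=8^k$. Then equality holds at each step leading to \eqref{eq:chain}, for every ordering of the factors. So $\Omega(H)$ maps onto the set $\Omega$ of every projection of $H$, each $N_i$ is $A$ or $G$, and $A^k\le H$.

Call $i$ free if $N_i=G$. Modulo $A$, each other coordinate is a linear function of the free ones, and it maps a power of $T$ onto $T$. No four distinct points of $T$ sum to zero. So if this function depended on two free coordinates, all its nonzero differences would coincide and it would take only two values. Hence it is obtained from one free coordinate by an element of $\mathfrak S$, the stabilizer in $\mathrm{GL}(V)$ of the image of $\Omega$.

Thus $H$ is a fibre product over $C_2$ of blocks, each with one free coordinate. By Lemma \ref{lem:product}, the $k$th limiting cumulant of $Z$ is the contribution of the tuples with $\rho_i\equiv\alpha_i\rho_1\bmod A$ for some $\alpha_i\in\mathfrak S$. Each map $\alpha_i\rho_1:G_\Q\to V$ lifts to $\Gamma$ locally, hence globally. After twisting we find that for $d<0$ it has exactly $8^{\omega(d)}$ lifts in $\Sur_\Gamma(d)$. So the $k$th cumulant is $\kappa|\mathfrak S|^{k-1}$. These are the cumulants of $|\mathfrak S|$ times a Poisson variable of mean $\kappa/|\mathfrak S|$, which is determined by its moments.
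\end{proof}

\section{Future work and conjectures}

Theorem \ref{thm:main} gives the limiting distribution of $f/c^\omega$ unless the largest geometric mean of $h_N$, over $N\ne G$, is exactly $c$. In that boundary case we know all the moments, and we know that $f/c^\omega$ does not concentrate at its mean. We have not proved that a limiting distribution always exists there. The boundary contains $(D_4,C_4)$, where the limit is governed by the $4$-rank of the class group, and the Poisson example of Theorem \ref{thm:poisson}.

We conjecture that a limit exists for every admissible pair. The proof of Theorem \ref{thm:main}(b) suggests that it is governed by the extensions with group $\Gamma/N$ for critical $N$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:cheb}]
Constants may depend on $A$, $D$ and $\epsilon$. Since $\sum_{m\le X}\gcd(n,m)^{1/2}\le2^{\omega(n)}X$, it is enough to prove two statements.
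\begin{enumerate}
\item For every $A'$ and large $X$, no $n\le(\log X)^{A'}$ is exceptional.
\item For $2\le Q\le X^2$, at most $Q^{1/4}(\log X)^{O(1)}$ integers $n\le Q$ are exceptional.
\end{enumerate}

In (1) the fields have bounded degree and discriminant $(\log Y)^{O(1)}$. The Chebotarev theorem of \cite{LO} then holds for $x\ge Y$ with error $O(x^{\beta}+xe^{-c_0\sqrt{\log x}})$, where $c_0>0$ and $\beta$ is a possible exceptional zero. By \cite{Stark}, a real zero within a sufficiently small multiple of $1/\log|\mathrm{disc}|$ of $1$ comes from a quadratic subfield. Siegel's theorem now shows that the error saves every power of $\log X$. This proves (1).

For (2), fix one of the $(\log X)^{O(1)}$ intervals $I\subset(P,2P]$. There are $Q^{O(1)}$ characters $\psi$ with $n\le Q$, since $\cG_S$ has $|S|+2$ generators. Make each into a completely multiplicative function, with $\psi(p)=0$ if $p\mid2n$ or $p\le D^2$, and $\psi(p)=\psi(\mathrm{Frob}_p)$ otherwise.

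For $\psi\ne\psi'$ the function $L(s,\psi\bar\psi')$ is a product of nontrivial Hecke $L$-functions, because $2$-groups are monomial. In $\mathrm{Re}\,s\ge3/4$ the Dirichlet series of $\psi\bar\psi'$ differs from it by a holomorphic factor of size $Q^{O(1)}$. By the convexity bound,
\[
\sum_t\psi(t)\bar\psi'(t)e^{-t/M}\ll M^{3/4}Q^{O(1)}.
\]
For $\psi=\psi'$ the sum is $\ll M(\log M)^{O(1)}$. By duality there is a constant $c_1$ such that, for $M\ge Q^{c_1}$ and any $a_t$,
\[
\sum_\psi\Big|\sum_{t\le M}a_t\psi(t)\Big|^2\ll M(\log M)^{O(1)}\sum_t|a_t|^2 .
\]

Let $l$ be least with $P^l\ge Q^{c_1}$. Apply this to $(\sum_{p\in I}\psi(p))^l$ with $M=(2P)^l$. Then $\sum|a_t|^2\le l!\,|I|^l$, and $|I|\gg P(\log X)^{-A-1}$. So the number of $\psi$ satisfying \eqref{eq:exceptional} is at most
\[
(\log X)^{O(1)}\Big(\frac{2Pl(\log X)^{2A}}{|I|}\Big)^l\le(\log X)^{O(l)}.
\]
Since $l\le1+c_1\log Q/\log Y$, this is at most $Q^{1/4}(\log X)^{O(1)}$.
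\end{proof}

\end{document}
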